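# Sobolev homeomorphisms with Pansu differential in a prescribed group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a closed, connected, completely reducible subgroup of $\mathrm{Sp}(2n,\mathbb R)$. We consider homeomorphisms between open subsets of the Heisenberg group $\mathbb H_n$ which lie in the horizontal Sobolev space $W^{1,2n+4}_{\rm loc}$ and whose Pansu differential belongs to $\mathbb R_+G$ almost everywhere. We prove that all of them are smooth if and only if the Lie algebra of $G$ has no element of rank one. No bound on the distortion is assumed. The same method shows that contact homeomorphisms of a rigid Carnot group of dimension $N$ are smooth if they lie in the Riemannian Sobolev space $W^{1,N+1}_{\rm loc}$ and have invertible differential almost everywhere.

## 1. Introduction

Kleiner, Müller and Xie ask when a Sobolev homeomorphism of a rigid Carnot group with invertible Pansu differential must be smooth [KMX, Question 1.6]. A basic feature of this question is that the differential is only required to lie in a group, which may be noncompact. The distortion of the mapping is then unrestricted. The Heisenberg groups are not rigid, and for them the corresponding problem arises once the structure group is reduced. We solve this problem for all connected, completely reducible structure groups. For general rigid groups we obtain a partial answer.

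We need a little notation; details are in Section 2. Let $(V,\omega)$ be a real symplectic vector space of dimension $2n$, and let $\mathbb H=V\times\mathbb R$ be the associated Heisenberg group. Sobolev spaces on $\mathbb H$ are the horizontal ones. The Pansu differential $D_Ph(x)$ of a Sobolev mapping $h$ is identified with its restriction to $V$. We call a subgroup of $\mathrm{Sp}(V)$ *reductive* if it is closed and acts completely reducibly on $V$.

**Theorem 1.1.** *Let $G\subset\mathrm{Sp}(V)$ be connected and reductive, with Lie algebra $\mathfrak g$. The following are equivalent.*

1. *$\mathfrak g$ contains no endomorphism of rank one.*
2. *Whenever $U,U'\subset\mathbb H$ are open and $h:U\to U'$ is a $W^{1,2n+4}_{\rm loc}$ homeomorphism with $D_Ph\in\mathbb R_+G$ almost everywhere, $h$ is a $C^\infty$ diffeomorphism.*

Nothing is assumed about the derivatives of $h^{-1}$. By Lemma 4.2, condition (1) fails exactly when $\mathfrak g$ contains $\mathfrak{sp}(W)$ for a nonzero symplectic subspace $W\subset V$. Thus the theorem gives smoothness for every proper closed connected irreducible subgroup. Examples satisfying (1) include:

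- $\mathrm U(p,q)$, which gives CR homeomorphisms of hyperquadrics of any signature;
- $\mathrm{GL}^+(n,\mathbb R)$, which gives mappings preserving a pair of Legendrian foliations;
- $\mathrm{SL}(2,\mathbb R)\cdot\mathrm{SO}_0(p,q)$ with $p+q\ge2$, which gives Lie sphere geometry;
- $\mathrm{SL}(2,\mathbb R)$ acting on binary cubics, and the structure groups of the other exceptional contact geometries;
- $\mathrm{Sp}(2m,\mathbb C)\subset\mathrm{Sp}(4m,\mathbb R)$, for which the smooth solutions form an infinite dimensional family.

If $G$ is compact, the mappings in (2) are $1$-quasiconformal for a suitable metric, and their smoothness is known [Cap, CC]; see [KR] for the Liouville theorem for sufficiently smooth mappings. The regularity proofs rest on a subelliptic variational equation, which is defined using an invariant inner product. For noncompact $G$ there is no such inner product.

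**Remark 1.2.** Connectedness cannot be dropped. In [KMSX] there is an area preserving bilipschitz mapping of a planar domain whose differential is almost everywhere diagonal or antidiagonal, but which does not split. Its lift to $\mathbb H_1$ is not $C^1$, and has differential in the normalizer of the diagonal subgroup of $\mathrm{SL}(2,\mathbb R)$.

Our second result concerns Carnot groups which are rigid in the sense of Ottazzi and Warhurst: on each connected open set, the smooth contact vector fields form a finite dimensional space.

**Theorem 1.3.** *Let $\Gamma$ be a rigid Carnot group of topological dimension $N$, and let $h$ be a homeomorphism between open subsets of $\Gamma$ which lies in the Riemannian Sobolev space $W^{1,N+1}_{\rm loc}$. Suppose that $Dh$ is invertible and preserves the horizontal bundle almost everywhere. Then $h$ is a $C^\infty$ diffeomorphism.*

This was proved for $C^2$ diffeomorphisms in [OW], and for $C^1$ or Euclidean bilipschitz mappings in [Lel]; see [Aus] for the $(2,3,5)$ distribution. The hypothesis in Theorem 1.3 is stronger than horizontal Sobolev regularity, so the theorem does not settle [KMX, Question 1.6].

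Both proofs follow the classical plan of pushing forward an infinitesimal symmetry and showing that the result solves a linear equation. This plan is carried out for rough mappings in [Lel, Aus]. In Theorem 1.1 the difficulty is that $h$ has no vertical derivative. We use the approximation theorem of [KMX], together with Rumin's construction in the middle degree [Rum], to show that certain integrals along the conjugated flow are nevertheless differentiable in time. If the integrand is a combination of minors which is nonnegative on $G$ and vanishes at the identity, the integral has a minimum at time zero. Its vanishing derivative is the linear equation we need. Middle degree forms play a related role in [IM], and minors of a fixed sign are combined with difference quotients in [Šv].

**Question 1.4.** Does Theorem 1.1 hold for identity components of nonreductive algebraic groups? For a given $G$, what is the smallest admissible Sobolev exponent?

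**Organization of the paper.** Section 2 collects background. In Section 3 we derive the linear equation. Section 4 determines its rank one directions. Theorems 1.1 and 1.3 are proved in Sections 5 and 6.

## 2. Preliminaries

### 2.1. Contact vector fields

The group law is $(y,s)(y',s')=(y+y',\,s+s'+\tfrac12\omega(y,y'))$. We identify $Y\in V$ with the left invariant field $\partial_Y+\frac12\omega(y,Y)\partial_s$, and put $T=\partial_s$ and $\theta=ds-\frac12\omega(y,dy)$. Then
$$[Y,Y']=\omega(Y,Y')T,\qquad d\theta=-\omega .$$
Elements of $\Lambda^kV^*$ are regarded as left invariant forms annihilating $T$.

A smooth function $z$ is the *potential* $\theta(v_z)$ of a unique contact vector field $v_z=zT+w$. The $V$-valued function $w$ is determined by $Yz=\omega(w,Y)$. Define $\delta(z)\in\mathfrak{sp}(V)$ by
$$\omega(\delta(z)Y,Y')=\tfrac12(YY'+Y'Y)z .$$
Then
$$Yw=\delta(z)Y+\tfrac12(Tz)Y. \tag{2.1}$$
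These definitions also make sense when $z$ is a distribution.

The right invariant fields have potentials $c+\omega(Y,y)$, and the generator of the dilations has potential $2s$. Hence, if $\phi$ is an affine function of $(y,s)$, the flow of $v_\phi$ consists of compositions of left translations and dilations. Its Pansu differential is a positive scalar on $V$.

### 2.2. Forms of middle degree

Call a form $\beta$ *vertical* if $\theta\wedge\beta=0$. Since $\omega\wedge\cdot:\Lambda^{n-1}V^*\to\Lambda^{n+1}V^*$ is bijective, we have the following fact [Rum]. For $\sigma\in\Lambda^nV^*$ and $\chi\in C_c^\infty$, there is a smooth form $\zeta$, supported in $\operatorname{spt}\chi$, such that
$$\alpha=\chi\sigma+\theta\wedge\zeta\quad\text{has vertical differential.} \tag{2.2}$$

Let $P=P_V\subset\Lambda^nV$ be the annihilator of $\omega\wedge\Lambda^{n-2}V^*$. It is spanned by the $n$-vectors of Lagrangian subspaces. It is an absolutely irreducible, faithful $\mathfrak{sp}(V)$-module of dimension $\binom{2n}{n}-\binom{2n}{n-2}$. We write $\rho$ for the action of $\mathbb R_+\mathrm{Sp}(V)$ on $P$, and also for its derivative.

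Fix a left invariant volume form. For $p\in P$, let $\beta_p$ be the left invariant vertical $(n+1)$-form such that
$$\sigma\wedge\beta_p=\langle\sigma,p\rangle\operatorname{vol}\qquad\text{for all }\sigma\in\Lambda^nV^*.$$
The condition $p\in P$ is equivalent to $d\beta_p=0$.

### 2.3. Sobolev mappings

Let $h:U\to U'$ be a $W^{1,2n+4}_{\rm loc}$ homeomorphism whose differential $a=D_Ph|_V$ lies in $\mathbb R_+\mathrm{Sp}(V)$ almost everywhere. Define $\mu>0$ by $a^*\omega=\mu\,\omega$. Then $D_Ph(T)=\mu T$, the Jacobian is $J=\mu^{n+1}$, and $\mu\le C|a|^2$.

The exponent $2n+4$ exceeds the homogeneous dimension $2n+2$. Therefore $h$ maps null sets to null sets, and the change of variables formula $\int(f\circ h)J=\int f$ holds [Vod].

The Pansu pullback of a form $\alpha$ is $h_P^*\alpha(x)=D_Ph(x)^*\alpha(h(x))$. If $\beta$ is a smooth vertical $(n+1)$-form, then $h_P^*\beta$ is vertical and locally bounded by $C|a|^{n+2}$. In particular it lies in $L^2_{\rm loc}$.

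In the convention of [KMX], $n$-forms have weight at most $-n$, and vertical $(n+1)$-forms have weight $-(n+2)$. The following is therefore a special case of [KMX, Theorem 1.3].

**Theorem 2.3.** *There are smooth mappings $h_\varepsilon$, converging locally uniformly to $h$, with the following property. If $\alpha$ and $\eta$ are smooth forms, one of which is an $n$-form and the other a vertical $(n+1)$-form, then*
$$h_\varepsilon^*\alpha\wedge\eta\to h_P^*\alpha\wedge\eta\quad\text{in }L^1_{\rm loc}.$$

Applying this to the identity $\int h_\varepsilon^*\beta_p\wedge d\eta=0$, where $\eta$ is a compactly supported $(n-1)$-form, we see that $h_P^*\beta_p$ is weakly closed.

## 3. The linear equation

In this section $G$ is an arbitrary subgroup of $\mathrm{Sp}(V)$. Let $\mathcal P(G)$ be the set of linear functionals $\psi$ on $\operatorname{End}(P)$ such that
$$\psi(\rho(g))\ge0\ \text{ for all }g\in G,\qquad \psi(\mathrm{id})=0 .$$
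Define
$$\mathfrak s(G)=\{\delta\in\mathfrak{sp}(V):\ \psi(\rho(\delta))=0\text{ for all }\psi\in\mathcal P(G)\}.$$

For $h$ as in Subsection 2.3 and an affine function $\phi$, put
$$z_\phi=(\mu\phi)\circ h^{-1}.$$
If $h$ is smooth, this is the potential of $h_*v_\phi$. In general $z_\phi\in L^1_{\rm loc}(U')$, because $\mu J\le C|a|^{2n+4}$.

**Proposition 3.1.** *If $a\in\mathbb R_+G$ almost everywhere, then the distribution $\delta(z_\phi)$ takes values in $\mathfrak s(G)$.*

*Proof.* Write $X=v_\phi$ and $z=z_\phi$, and let $\tau_t$ be the flow of $X$.

*Step 1: differentiation along the flow.* Let $\alpha$ be a smooth $n$-form with compact support in $U'$ and with $d\alpha$ vertical. Let $\beta=\beta_p$ for some $p\in P$. For small $|t|$ put
$$F(t)=\int\tau_t^*(h_P^*\alpha)\wedge h_P^*\beta .$$
We claim that $F$ is $C^1$ and that
$$F'(0)=(-1)^n\int_{U'}z\;d\alpha\wedge i_T\beta . \tag{3.2}$$

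We work in a relatively compact open neighborhood $U_0$ of $h^{-1}(\operatorname{spt}\alpha)$. For small $\varepsilon$, the forms $h_\varepsilon^*\alpha|_{U_0}$ are supported in a fixed compact subset of $U_0$. Let $\gamma$ be a smooth, closed, vertical $(n+1)$-form. Cartan's formula and Stokes' theorem give
$$\int h_\varepsilon^*\alpha\wedge(\tau_{-t}^*\gamma-\gamma)=(-1)^n\int h_\varepsilon^*d\alpha\wedge\int_0^t\tau_{-r}^*(i_X\gamma)\,dr .$$
The flow preserves verticality, so Theorem 2.3 applies to both sides. Hence
$$\int h_P^*\alpha\wedge(\tau_{-t}^*\gamma-\gamma)=(-1)^n\int_0^t\!\!\int h_P^*d\alpha\wedge\tau_{-r}^*(i_X\gamma)\,dr . \tag{3.3}$$

Averages of left translates of $h_P^*\beta$ against smooth approximate identities are smooth, closed and vertical, and converge to $h_P^*\beta$ in $L^2_{\rm loc}$. Since $h_P^*\alpha$ and $h_P^*d\alpha$ lie in $L^2$, formula (3.3) remains true for $\gamma=h_P^*\beta$. Its left side is then $F(t)-F(0)$. The inner integral on the right is continuous in $r$, because the flow acts continuously on $L^2_{\rm loc}$. Thus $F$ is $C^1$, and
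$$F'(0)=(-1)^n\int h_P^*d\alpha\wedge i_Xh_P^*\beta .$$
Both pullbacks are vertical, so the horizontal part of $X$ contributes nothing. The integrand equals
$$\phi\;h_P^*d\alpha\wedge i_Th_P^*\beta=\phi\mu\;h_P^*(d\alpha\wedge i_T\beta).$$
A change of variables gives (3.2).

*Step 2: evaluation.* Take $\alpha$ as in (2.2), and suppose for a moment that $z$ is smooth. Since $\beta$ is closed, and $d\alpha$ and $\beta$ are vertical, the right side of (3.2) equals
$$\int i_{v_z}d\alpha\wedge\beta=\int L_{v_z}\alpha\wedge\beta=\int L_{v_z}(\chi\sigma)\wedge\beta .$$
In the last step we used that $L_{v_z}(\theta\wedge\zeta)$ is vertical. By (2.1) this is
$$\int\chi\,\langle\sigma,\rho(\delta(z))p\rangle+\langle\sigma,p\rangle\int\Big(v_z\chi+\frac n2\,\chi\,Tz\Big). \tag{3.4}$$
By continuity, the right side of (3.2) equals (3.4) for every distribution $z$.

*Step 3: positivity.* Let $\psi\in\mathcal P(G)$, and write $\psi(m)=\sum_i\langle\sigma_i,mp_i\rangle$. Fix $\chi\in C_c^\infty(U')$ with $\chi\ge0$. Let $F$ now be the sum of the functions from Step 1 associated with the triples $(\chi,\sigma_i,p_i)$. The vertical parts of the forms $\alpha_i$ do not contribute to $F$. If $c_t>0$ denotes the Pansu differential of $\tau_t$ on $V$, we obtain
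$$F(t)=\int\chi(h(\tau_tx))\;\psi\big(\rho(c_t\,a(\tau_tx)\,a(x)^{-1})\big)\,J(x)\,dx .$$
The argument of $\rho$ lies in $\mathbb R_+G$. Hence $F\ge0$ and $F(0)=0$, so $F'(0)=0$.

Since $\sum_i\langle\sigma_i,p_i\rangle=\psi(\mathrm{id})=0$, the second terms in (3.4) cancel. We conclude that the distribution $\psi(\rho(\delta(z)))$ vanishes on all nonnegative test functions, and hence is zero. $\square$

## 4. Rank one elements

We begin with a standard argument from the theory of Lie semigroups, compare [HHL]. Let $S(G)\subset\operatorname{End}(P)$ be the closed convex cone generated by $\rho(G)$. It is closed under multiplication.

**Lemma 4.1.** *An element $\delta\in\mathfrak{sp}(V)$ lies in $\mathfrak s(G)$ if and only if $\rho(\exp t\delta)\in S(G)$ for all $t\in\mathbb R$. Consequently, for a Lie subgroup $G$, the space $\mathfrak s(G)$ is a Lie algebra containing $\mathfrak g$, and $\rho(\mathfrak s(G))\subset\operatorname{span}\rho(G)$.*

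*Proof.* The set $\mathcal P(G)$ is the dual cone of $S(G)+\mathbb R\,\mathrm{id}$. So if $\delta\in\mathfrak s(G)$, then $t\rho(\delta)$ is a limit of elements $m+c\,\mathrm{id}$ with $m\in S(G)$. Their exponentials $e^c\sum_k m^k/k!$ lie in $S(G)$, and hence so does $\rho(\exp t\delta)$.

Conversely, suppose $\rho(\exp t\delta)\in S(G)$ for all $t$. For $\psi\in\mathcal P(G)$, the function $\psi(\rho(\exp t\delta))$ has a minimum at $t=0$, so $\delta\in\mathfrak s(G)$.

Thus $\mathfrak s(G)$ is the Lie algebra of the closed group $\{g:\rho(g),\rho(g^{-1})\in S(G)\}$. The remaining assertions follow. $\square$

Identify $\mathfrak{sp}(V)$ with $\operatorname{Sym}^2V$, so that $v^2$ is the endomorphism $\omega(v,\cdot)v$. The elements of rank one are $\pm v^2$ with $v\ne0$.

**Lemma 4.2.** *Let $G$ be connected and reductive. Let $\mathfrak s\subset\mathfrak{sp}(V)$ be a subalgebra with $\mathfrak g\subset\mathfrak s$ and $\rho(\mathfrak s)\subset\operatorname{span}\rho(G)$. Then $\Sigma=\{v:v^2\in\mathfrak s\}$ is either $\{0\}$ or a union of pairwise orthogonal symplectic subspaces $W_1,\dots,W_k$. Each $W_i$ is $\mathfrak s$-invariant, and $\mathfrak{sp}(W_i)\subset\mathfrak s$.*

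*Proof.* We first show that no nonzero $v\in\Sigma$ is orthogonal to all of $\Sigma$. The squares of such vectors span an abelian, $\operatorname{Ad}G$-invariant algebra $\mathfrak a$ of nilpotent elements. The module $P$ is completely reducible under $G$, so the subspace of $P$ annihilated by $\mathfrak a$ has a $G$-invariant complement. This complement is $\mathfrak a$-invariant, and therefore zero by Engel's theorem. Hence $\mathfrak a=0$.

If $v,v'\in\Sigma$ and $\omega(v,v')\ne0$, then $[v^2,v'^2]$ is a nonzero multiple of $vv'$. So the plane spanned by $v,v'$ lies in $\Sigma$. It follows that every nonzero element of $\Sigma$ lies in a maximal symplectic subspace $W\subset\Sigma$. For such a subspace, $\operatorname{Sym}^2W\subset\mathfrak s$.

We claim that $\Sigma\subset W\cup W^\perp$. Let $w+u\in\Sigma$ with $w\in W$ and $u\in W^\perp$. Decomposing $(w+u)^2$ under the action of $\mathfrak{sp}(W)$ shows that $u\in\Sigma$, and that $W\cdot u\subset\mathfrak s$ if $w\neq0$. Suppose $w$ and $u$ are both nonzero. Choose $u'\in\Sigma$ with $\omega(u,u')\ne0$. By what we just proved, we may take $u'\in W^\perp$. The plane $W'$ spanned by $u,u'$ satisfies $\operatorname{Sym}^2W'\subset\mathfrak s$, and taking brackets gives $W\cdot W'\subset\mathfrak s$. Thus $W\oplus W'\subset\Sigma$, contradicting maximality.

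Distinct maximal subspaces are therefore orthogonal. There are finitely many, and they are permuted by the connected group with Lie algebra $\mathfrak s$. So each is invariant. $\square$

Say that a connected group $H\subset\mathrm{Sp}(W)$ is of *cubic type* if $\dim W=4$ and $H$ is $\mathrm{SL}(2,\mathbb R)$ acting on binary cubics. The next lemma is contained in Dynkin's classification [Dyn]; we give a direct proof.

**Lemma 4.3.** *Let $H\subset\mathrm{Sp}(W)$ be a connected Lie subgroup acting absolutely irreducibly on $P_W$. Then $H=\mathrm{Sp}(W)$ or $H$ is of cubic type.*

*Proof.* Let $\dim W=2m$, and complexify $W$ and the Lie algebra $\mathfrak h$. Since $\mathfrak h$ acts faithfully, irreducibly and with trace zero on $P_W$, it is semisimple.

The module $W$ is irreducible. Indeed, a proper irreducible submodule $W'$ would be symplectic or isotropic. In the first case $P_{W'}\otimes P_{W'^\perp}$ is a proper submodule of $P_W$. In the second case the Lagrangians containing $W'$ span a proper submodule.

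A Borel subalgebra preserves only one line in $P_W$, and hence at most one Lagrangian. For generic $\xi$ in the positive Weyl chamber, let $W_+(\xi)$ be the sum of the weight spaces whose weights are positive on $\xi$. Adding to $W_+(\xi)$ any Lagrangian of the zero weight space produces an invariant Lagrangian. So zero is not a weight, and $W_+(\xi)$ does not depend on $\xi$.

Thus the kernel of a weight never meets the open positive chamber. By Weyl symmetry it meets no open chamber, so every weight is a multiple of a root. Applying this to the highest weight shows that $\mathfrak h$ is simple.

Suppose that $\mathfrak h$ has rank $r\ge2$. As zero is not a weight, $W$ has a minuscule weight. Being a multiple of a root, this weight is half a root. This forces $\mathfrak h$ to have type $C_r$, and all weights to have odd coordinate sum in the usual basis $e_1,\dots,e_r$. The highest weight is then $je_1$ with $j$ odd. If $j\ge3$, the weight $(j-1)e_1+e_2$ is not a multiple of a root. Hence $j=1$ and $\mathfrak h=\mathfrak{sp}(W)$.

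If $\mathfrak h=\mathfrak{sl}_2$, then $W=\operatorname{Sym}^{2m-1}\mathbb C^2$. The highest weight of $P_W$ is $1+3+\dots+(2m-1)=m^2$. Therefore
$$m^2+1=\binom{2m}{m}-\binom{2m}{m-2},$$
which forces $m\le2$. For $m=1$ we get $\mathrm{Sp}(W)$. For $m=2$ the real form is $\mathfrak{sl}(2,\mathbb R)$, because $\operatorname{Sym}^3\mathbb C^2$ is quaternionic as an $\mathfrak{su}(2)$-module. $\square$

**Proposition 4.4.** *Let $G$ be connected and reductive, and suppose $\mathfrak g$ has no element of rank one. Let $W_1,\dots,W_k$, with $k\ge0$, be given by Lemma 4.2 for $\mathfrak s=\mathfrak s(G)$. Then*
$$\mathfrak s^*=\{\delta\in\mathfrak s(G):\ \delta|_{W_i}\in\mathfrak s(G|_{W_i})\text{ for all }i\}$$
*is a Lie algebra with no element of rank one.*

*Proof.* It is a Lie algebra by Lemmas 4.1 and 4.2. Fix $W=W_i$, and put $H=G|_W$. It suffices to show that $\mathfrak s(H)$ has no element of rank one.

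The subspace $P_W\otimes P_{W^\perp}\subset P$ is $G$-invariant. By Lemma 4.1, any endomorphism of it which commutes with $G$ also commutes with $\mathfrak{sp}(W)\subset\mathfrak s(G)$. Applying this to endomorphisms $Q\otimes\mathrm{id}$ shows that only scalars commute with $H$ on $P_W$. Since $P_W$ is completely reducible, it is absolutely irreducible, and Lemma 4.3 applies.

Suppose $H=\mathrm{Sp}(W)$. Some simple ideal $\mathfrak h\subset\mathfrak g$ restricts isomorphically onto $\mathfrak{sp}(W)$. Let $(x_j)$ and $(x^j)$ be bases of $\mathfrak h$ which are dual for the Killing form. The operator $\sum_jx_j\otimes x^j$ on $P_W\otimes P_{W^\perp}$ commutes with $G$. Hence, on this space,
$$\sum_j[\delta,x_j]\otimes x^j=0\qquad\text{for all }\delta\in\mathfrak{sp}(W).$$
If $\mathfrak h$ acted nontrivially on $W^\perp$, the $x^j$ would be linearly independent on $P_{W^\perp}$, and $\mathfrak{sp}(W)$ would be abelian. So $\mathfrak h$ acts trivially on $W^\perp$, and $\mathfrak{sp}(W)\subset\mathfrak g$. This contradicts the hypothesis.

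Thus $H$ is of cubic type, and $P_W$ is the space of binary quartics. The cone $C$ of nonnegative quartics is closed, convex and $H$-invariant, so it is preserved by $S(H)$. It spans $P_W$ and contains no line. If $\delta\in\mathfrak s(H)$ had rank one, then $\rho(\exp t\delta)=\mathrm{id}+t\rho(\delta)$, and Lemma 4.1 would give
$$c+t\rho(\delta)c\in C\qquad\text{for all }c\in C,\ t\in\mathbb R .$$
This forces $\rho(\delta)=0$, a contradiction. $\square$

## 5. Regularity on the Heisenberg group

**Lemma 5.1.** *Let $\mathfrak s\subset\mathfrak{sp}(V)$ be a subalgebra with no element of rank one. If $z$ is a distribution on an open subset of $\mathbb H$ and $\delta(z)$ takes values in $\mathfrak s$, then $z$ is smooth.*

*Proof.* Let $q_1,\dots,q_l$ be a basis of the orthogonal complement $\mathfrak s^\perp$ for the trace form. Put
$$L_jz=\operatorname{tr}(q_j\delta(z)),\qquad L=\sum_jL_j^2 .$$
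Each $L_j$ is left invariant, formally symmetric and homogeneous of degree two. We have $Lz=0$.

By the theorem of Helffer and Nourrigat [HN], a homogeneous left invariant operator is hypoelliptic if it is injective on the smooth vectors of every nontrivial irreducible unitary representation. A smooth vector annihilated by $L$ is annihilated by every $L_j$. There are two kinds of representation to consider.

In the character with frequency $\omega(v,\cdot)$, where $v\ne0$, the operator $L_j$ acts by $-\operatorname{tr}(q_jv^2)$. These numbers do not all vanish, because $v^2\notin\mathfrak s$.

In a Schrödinger representation, $L_j$ acts as a nonzero multiple of the image of $q_j$ in the metaplectic representation. That representation has no invariant vector, so the stabilizer of a nonzero vector is compact by the Howe–Moore theorem [HM]. A nonzero common null vector of the $L_j$ would therefore give $\mathfrak s^\perp\subset\mathfrak k$ for a Cartan decomposition $\mathfrak{sp}(V)=\mathfrak k\oplus\mathfrak p$. Then $\mathfrak s$ would contain $\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak{sp}(V)$, which is impossible. $\square$

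*Proof of Theorem 1.1.* Assume (1), and let $h$ be as in (2).

*Step 1: the functions $z_\phi$ are smooth.* By Proposition 3.1, $\delta(z_\phi)$ takes values in $\mathfrak s(G)$. In view of Proposition 4.4 and Lemma 5.1, it remains to show that $\delta(z_\phi)|_W$ takes values in $\mathfrak s(G|_W)$ for each $W=W_i$.

Use coordinates $\mathbb H=\mathbb H_W\times W^\perp$, where $\mathbb H_W=W\times\mathbb R$. The fields $Y\in W$ are tangent to the slices $\mathbb H_W\times\{c\}$, and on each slice they are the horizontal fields of $\mathbb H_W$. The assertion is local, so we may assume $U=U_1\times U_2$ with $U_1$ connected.

Since $aW=W$, the $W^\perp$-component of $h$ is annihilated by all $Y\in W$. It is therefore constant on slices. So $h$ restricts to continuous injections $h_c:U_1\to\mathbb H_W$, which are homeomorphisms onto open sets. By Fubini's theorem, as in [KMX, Section 6], for almost every $c$ the mapping $h_c$ is in $W^{1,2n+4}_{\rm loc}$ and has Pansu differential $a|_W$.

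The restriction of $\phi$ to a slice is affine, and $a|_W$ has the same conformal factor $\mu$ as $a$. Thus Proposition 3.1, applied to $h_c$, gives the required equation on the image of almost every slice. The union of the remaining slices has null image. Since the equation involves only derivatives along slices, Fubini's theorem shows that it holds on $U'$.

*Step 2: recovery of $h$.* Let $k=h^{-1}$, and let $z=z_1$ correspond to $\phi\equiv1$. The smooth function $z$ is nonnegative, and positive almost everywhere. By continuity,
$$z_\phi=z\cdot(\phi\circ k)\quad\text{everywhere on }U'. \tag{5.2}$$
Taking for $\phi$ the coordinate functions, we see that $k$ is smooth on the dense open set $U'_+=\{z>0\}$.

Differentiating $k\circ h=\mathrm{id}$ horizontally shows that $k$ is contact on $U'_+$, with $k^*\theta=z^{-1}\theta$. Hence $k$ is a diffeomorphism from $U'_+$ onto its image, and
$$h_*v_\phi=v_{z_\phi}\quad\text{on }U'_+ . \tag{5.3}$$

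It remains to prove that $Z=\{z=0\}$ is empty. At a point of $Z$ the function $z$ has a minimum, so $dz=0$ there. By (5.2), $|z_\phi|\le Cz$ nearby, so $z_\phi$ and $dz_\phi$ vanish there as well. Thus every field $v_{z_\phi}$ vanishes on $Z$.

If $Z\neq\emptyset$, join a point of $k(U'_+)$ to a nearby point of $k(Z)$ by an integral curve in $U$ of a right invariant field $v_\phi$. Stop the curve when it first meets $k(Z)$. By (5.3), its image is a nonconstant integral curve of the smooth field $v_{z_\phi}$ which reaches a zero of that field in finite time. This contradicts uniqueness for ordinary differential equations. So $Z=\emptyset$, and (2) holds.

*Step 3: the converse.* Suppose $v^2\in\mathfrak g$ for some $v\neq0$. Let $f:\mathbb R\to\mathbb R$ be Lipschitz but not $C^1$, and choose $\Phi$ with $\Phi'(r)=\frac12(f(r)-rf'(r))$. Define
$$h(y,s)=\big(y+f(r)v,\ s+\Phi(r)\big),\qquad r=\omega(v,y).$$
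Then $h$ is a locally Lipschitz homeomorphism in the Euclidean sense, and $h^*\theta=\theta$. Its Pansu differential $\exp(f'(r)v^2)$ is bounded and lies in $G$. Since $h$ is not smooth, (2) fails. $\square$

## 6. Rigid Carnot groups

*Proof of Theorem 1.3.* We may assume that the domain is connected. As the Sobolev exponent exceeds $N$, pullback by $h$ commutes with $d$, the change of variables formula holds, and the Jacobian of $h$ has constant sign.

Let $X$ be a right invariant field with flow $\tau_t$, and define $v$ by $v\circ h=Dh(X)$. Then $v\in L^1_{\rm loc}$, because $|Dh|\,|\det Dh|\le C|Dh|^{N+1}$.

Let $\vartheta$ be a left invariant $1$-form annihilating the horizontal bundle, and let $Y$ be a left invariant horizontal field. For a test function $\chi$ put
$$\alpha=\chi\vartheta,\qquad\beta=i_Y\operatorname{vol}.$$
The form $\beta$ is closed. The pullback $h^*\alpha$ annihilates horizontal vectors, while $h^*\beta$ is the contraction of the volume form with a horizontal field. Left translations preserve the horizontal bundle, so
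$$F(t)=\int\tau_t^*(h^*\alpha)\wedge h^*\beta=0\quad\text{for all small }|t| .$$

We have $h^*d\alpha\in L^{(N+1)/2}$ and $h^*\beta\in L^{(N+1)/(N-1)}_{\rm loc}$, and these exponents are dual. Approximating $h^*\beta$ by smooth closed forms, as in Step 1 of Proposition 3.1, we obtain
$$0=F'(0)=\int i_Xh^*d\alpha\wedge h^*\beta=\pm\int i_vd\alpha\wedge\beta .$$
For smooth $v$ the last integral is $-\int\chi\,\vartheta([v,Y])$, and this formula extends to distributions. Thus $\vartheta([v,Y])=0$ for all $\vartheta$ and $Y$.

This system is left invariant. Smooth averages of left translates of $v$ are therefore smooth contact fields, and they converge to $v$ in $L^1_{\rm loc}$. By rigidity they lie in a finite dimensional space on each small ball. Hence $v$ is smooth.

Apply this to a basis $X_1,\dots,X_N$ of right invariant fields. We get $Dh(X_j)=v_j\circ h$ almost everywhere, with each $v_j$ smooth. The right side is continuous, so $h$ is $C^1$, and by induction it is $C^\infty$. Finally, $h$ intertwines the local flows of $X_j$ and $v_j$, so the rank of $Dh$ is locally constant. It equals $N$ almost everywhere, and hence everywhere. $\square$
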